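\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}

\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{block}[theorem]{}

\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hg}{Hg}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Curves on Mumford Fourfolds]{Curves of Minimal Genus on Abelian Fourfolds of Mumford Type}
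\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Abelian fourfolds, Jacobians, Prym varieties, Mumford curves, weakly special subvarieties}
\subjclass[2020]{Primary 14K12; Secondary 14H40, 14G35}

\begin{abstract}
For a complex Abelian variety $A$ let $\gamma(A)$ be the least genus of a curve whose Jacobian surjects onto $A$. Mumford associated one-dimensional families of Abelian fourfolds with certain quaternion algebras over cubic fields. We prove that, for all but finitely many of these algebras, the very general member of the family has $\gamma(A)=7$. This is the largest value possible for a simple fourfold. A similar result is obtained for the other Shimura families of simple Abelian fourfolds. In particular $\gamma(A)=7$ for the very general fourfolds of Weil type, apart from finitely many imaginary quadratic fields.
\end{abstract}

\maketitle

\section*{Introduction}

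Every complex Abelian variety $A$ is a quotient of a Jacobian. We let
\[
\gamma(A)=\min\{g(C)\;|\;\text{there is a surjective homomorphism } JC\to A\},
\]
where $C$ runs over the smooth, projective, irreducible curves. This number depends only on the isogeny class of $A$. When $A$ is simple it is the least geometric genus of a curve lying on $A$.

For very general Abelian fourfolds its value is known. Pirola \cite{Pi} proved that a very general polarized Abelian variety of dimension $n\geq 4$ has $\gamma>\frac12 n(n-1)$. Bardelli, Ciliberto and Verra \cite{BCV} showed that for $n=4$ the value $7$ is attained, by means of Prym varieties of double coverings of curves of genus $3$. By specialization, every simple Abelian fourfold satisfies
\[
4\leq\gamma(A)\leq 7 .
\]

Pirola's argument is infinitesimal, and it relies on deforming $A$ in many directions. Much less is known about $\gamma(A)$ when $A$ is very general in a proper special subvariety of the moduli space. Several open problems on this invariant are collected in \cite{E}, Section~5, and the very general Mumford fourfold is among the cases singled out there.

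Let us recall these fourfolds \cite{Mu}. Let $F$ be a totally real cubic field. We call a quaternion algebra $B$ over $F$ a \emph{Mumford algebra} if it splits at exactly one real place and its corestriction to $\Q$ is isomorphic to $M_8(\Q)$. There are infinitely many such algebras over every $F$. Each of them yields families of Abelian fourfolds over compact Shimura curves, the \emph{Mumford curves} of $B$. A very general member has endomorphism ring $\mathbb{Z}$, although its Hodge group has dimension only $9$.

Since these families have a single modulus, Pirola's method does not apply to them. Its conclusion can in fact fail: Bouchet, Hanselman, Pieper and Schiavone \cite{BHPS} found two Mumford curves whose general members are Jacobians, so that $\gamma=4$. By the Andr\'e--Oort theorem \cite{T1} only finitely many Mumford curves lie in the closure of the Jacobian locus. Hence $\gamma\geq 5$ for almost all $B$, which leaves the values $5$, $6$ and $7$. We prove the following theorem in Section~\ref{s4}.

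\begin{thm1}
There is a finite set $\mathfrak{B}$ of Mumford algebras with the following property. Let $B$ be a Mumford algebra which is not isomorphic to a member of $\mathfrak{B}$, and let $A$ be a very general Abelian fourfold on a Mumford curve of $B$. Then
\[
\gamma(A)=7 .
\]
\end{thm1}

The set $\mathfrak{B}$ is independent of the cubic field and of the polarization. By \cite{BHPS} it cannot be empty. We do not determine it, so the value of $\gamma$ for the finitely many remaining algebras is left open, and the proof does not decide whether a given algebra is one of them.

The same argument covers the other special subvarieties whose very general member is simple.

\begin{thm2}
There is a finite set $\mathfrak{D}$ of division algebras, all different from $\Q$, with the following property. Let $A$ be a very general member of a special subvariety of positive dimension in a moduli space of polarized Abelian fourfolds. Suppose that this subvariety is not a Mumford curve, that $A$ is simple, and that no member of $\mathfrak{D}$ embeds in $\End(A)\otimes\Q$. Then $\gamma(A)=7$.
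\end{thm2}

The genera $5$ and $6$ present a difficulty which does not occur in genus $4$. If $JC$ is isogenous to $A\times P$, the factor $P$ may vary with $A$ in an arbitrary way. So the Jacobians in question need not form a special subvariety, and the Andr\'e--Oort theorem says nothing about them. Moreover there is no bound on the type of the polarization which $\Theta_{JC}$ induces on $A$.

We use instead the finiteness theorem of Daw and Ren \cite{DR} for weakly optimal subvarieties, which rests on the Ax--Schanuel theorem of Mok, Pila and Tsimerman \cite{MPT}. It places our family of Jacobians in an orbit of one of finitely many groups. We show that such a group either determines $B$, or produces endomorphisms of $A$, or contains the whole symplectic group of $A$. In the last case a dimension count shows that the curve deforms with $A$ in all ten directions, against Pirola's theorem. This last step is an instance of the known principle that intersections of the expected dimension persist under deformation (cf. \cite{BKU}). Unlikely intersections were applied earlier to quotients of Jacobians by Tsimerman \cite{T2}, in order to pass from generic Abelian varieties to Abelian varieties over $\overline{\Q}$.

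The paper is organized as follows. Section~\ref{s1} collects the facts we need on special and weakly special subvarieties. In Section~\ref{s2} we prove the trichotomy just described. Section~\ref{s3} contains the main step, Theorem~\ref{t3.2}, which holds for an arbitrary family of Abelian varieties of dimension at most $7$. In Section~\ref{s4} we apply it to Jacobians and prove Theorems~1 and~2. We also show there that, with the same kind of exceptions, the curves of genus $7$ are specializations of curves on the general fourfold.

\begin{notation}
All varieties are defined over $\C$. A point is very general if it lies outside a countable union of proper closed subvarieties. We write $\End^0(A)=\End(A)\otimes\Q$. Embeddings and isomorphisms of algebras are unital and $\Q$-linear. If $N$ is an algebraic group over $\Q$, then $N(\R)^+$ is the identity component of $N(\R)$.
\end{notation}

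\section{Special and weakly special subvarieties}\label{s1}

\begin{block}\label{b1.1}
Let $(V,E)$ be a symplectic vector space over $\Q$ of dimension $2h$. The Siegel space $\HH(V)$ consists of the complex structures $I$ on $V_{\R}$ for which $E(Iu,v)$ is symmetric and positive definite. It is a complex manifold of dimension $\frac12h(h+1)$, on which $\Sp(V)(\R)$ acts by conjugation. Every $I\in\HH(V)$ belongs to the Lie algebra $\mathfrak{sp}(V_{\R})$ and has two eigenvalues on $V_{\C}$. It defines an Abelian variety $A_I$ up to isogeny, and $\End^0(A_I)$ consists of the endomorphisms of $V$ which commute with $I$.

If $V_1\subset V$ is a rational subspace which is stable under $I$, then $E$ is nondegenerate on $V_1$, and $V_2=V_1^{\perp}$ is stable as well. The points of $\HH(V)$ which preserve $V_1$ form the submanifold $\HH(V_1)\times\HH(V_2)$.

Let $\Gamma\subset\Sp(V)(\Q)$ be a neat congruence subgroup. Then $\cA=\Gamma\backslash\HH(V)$ is a smooth quasi-projective variety and the quotient map $\pi:\HH(V)\to\cA$ is a local isomorphism.
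\end{block}

\begin{block}\label{b1.2}
We refer to \cite{Mo1} and \cite{DR} for the following notions. The Hodge group $\Hg(I)$ is the smallest $\Q$-subgroup of $\Sp(V)$ whose real points contain the circle $\{e^{tI}\}$. A \emph{special domain} is an orbit
\[
X=G(\R)^+\cdot I,\qquad G=\Hg(I),
\]
and $\pi(X)$ is called a special subvariety. A very general point $x\in X$, by which we mean a point over a very general point of $\pi(X)$, has $\Hg(x)=G$. For such a point $\End^0(A_x)$ equals
\[
D(X):=\End_G(V).
\]
We call $X$ \emph{simple} if $A_x$ is simple for very general $x$.

Let $N\subset\Sp(V)$ be a connected semisimple $\Q$-subgroup with Lie algebra $\nn$, and suppose $[I,\nn_{\R}]\subset\nn_{\R}$. The orbit $Y=N(\R)^+\cdot I$ is called a \emph{weakly special domain}. It is a closed complex submanifold of $\HH(V)$, and $\pi(Y)$ is a closed irreducible subvariety of $\cA$, called weakly special. Special domains are weakly special, with $N$ the derived group of $G$.

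The $\Q$-simple factors of $N$ which commute with $I$ may be removed without changing $Y$. We say that $N$ is \emph{adapted} to $I$ if $[I,\nn_{\R}]\subset\nn_{\R}$ and no $\Q$-simple factor of $N$ commutes with $I$. In this case $N$ is adapted to every point of $Y$.
\end{block}

\begin{block}\label{b1.3}
Let $\dim V=8$. A special domain $X\subset\HH(V)$ with group $G$ is a \emph{Mumford domain} if $\Lie(G)_{\C}\cong\mathfrak{sl}_2^{\oplus3}$ and $V_{\C}\cong\C^2\otimes\C^2\otimes\C^2$. Then $\dim X=1$ and $D(X)=\Q$. The Lie algebra of $G$ consists of the elements of reduced trace zero in a Mumford algebra $B(X)$, and the image of $X$ is a Mumford curve of $B(X)$ (see \cite{Mu}, \cite{MZ}). We notice that $B(X)$ is determined by the $\Q$-Lie algebra $\Lie(G)$. Indeed, the field $F$ is the centroid of $\Lie(G)$, and a quaternion algebra over $F$ is determined by the corresponding $F$-form of $\mathfrak{sl}_2$.
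\end{block}

\begin{block}\label{b1.4}
Every closed irreducible subvariety $W\subset\cA$ lies in a smallest weakly special subvariety $\langle W\rangle$. Its \emph{defect} is
\[
\delta(W)=\dim\langle W\rangle-\dim W .
\]
Let $T\subset\cA$ be a closed irreducible subvariety. One calls $W\subset T$ \emph{weakly optimal} in $T$ if $\delta(W')>\delta(W)$ for every closed irreducible $W'$ with $W\subsetneq W'\subset T$. Every $W\subset T$ lies in a weakly optimal $W'$ with $\delta(W')\leq\delta(W)$: take $W'$ of maximal dimension among the subvarieties of $T$ which contain $W$ and satisfy this inequality.
\end{block}

\begin{theorem}[Daw--Ren, Mok--Pila--Tsimerman]\label{t1.5}
Given $T$, there are finitely many connected semisimple $\Q$-subgroups $N_1,\ldots,N_r$ of $\Sp(V)$ with the following property. If $W$ is weakly optimal in $T$, then
\[
\langle W\rangle=\pi(N_i(\R)^+\cdot I)
\]
for some $i$ and some $I\in\HH(V)$ to which $N_i$ is adapted.
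\end{theorem}

This is \cite{DR}, Proposition~6.3, whose hypothesis is proved in \cite{MPT}; see also \cite{Ga}, Theorem~8.2. It is stated there in terms of finitely many Shimura subdata $(H,X_H)$ with splittings $H^{ad}=H_1\times H_2$, $X_H=X_1\times X_2$, such that $\langle W\rangle$ is the image of some $\{x_1\}\times X_2$. The corresponding group $N_i$ is the connected normal subgroup of $H^{der}$ which maps isogenously onto $H_2$.

\section{Groups acting on a four-dimensional factor}\label{s2}

We will use twice the following elementary fact. If $a$ and $b$ are endomorphisms of complex vector spaces, each with at least two distinct eigenvalues, then $a\otimes1+1\otimes b$ has at least three. The first lemma is a standard application of the theory of minuscule weights (cf. \cite{Pk}, Section~4). We include the argument.

\begin{lem}\label{l2.1}
Let $8\leq\dim V\leq14$ and $I\in\HH(V)$. Let $N\subset\Sp(V)$ be adapted to $I$, and suppose that $V_{\C}$ is an irreducible representation of $N$. Then $I\in\nn_{\R}$, the group $N$ is $\Q$-simple, and one of the following holds.
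\begin{enumerate}
\item[(i)] $N=\Sp(V)$.
\item[(ii)] $\nn_{\C}\cong\mathfrak{sl}_2^{\oplus3}$, $V_{\C}\cong\C^2\otimes\C^2\otimes\C^2$, and $N(\R)^+\cdot I$ has dimension $1$.
\end{enumerate}
\end{lem}

\begin{proof}
The derivation $\operatorname{ad}I$ of $\nn_{\R}$ is inner, so $I$ is the sum of an element of $\nn_{\R}$ and an endomorphism commuting with $\nn$. The latter is a scalar of trace zero. Hence $I\in\nn_{\R}$.

Let $\nn_{\C}=\nn_1\oplus\cdots\oplus\nn_k$ be the decomposition into simple ideals. Write accordingly $V_{\C}=U_1\otimes\cdots\otimes U_k$ and $I=I_1+\cdots+I_k$. Each $I_j$ is semisimple of trace zero, so it has at least two eigenvalues on $U_j$ unless it vanishes. Since $I$ has two eigenvalues, exactly one $I_j$ is nonzero. As $N$ is adapted to $I$, it has only one $\Q$-simple factor. The Galois group therefore permutes the $\nn_j$ transitively, and all $U_j$ have the same dimension $d$. Now $d^k\in\{8,10,12,14\}$, so either $k=1$, or $k=3$ and $d=2$.

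In the second case $I$ lies in one of the three copies of $\mathfrak{sl}_2$, and we obtain (ii). In the first case $V_{\C}$ is a minuscule symplectic representation of a simple Lie algebra (\cite{De}, \S1.3, or \cite{Se}). Apart from the standard representations of the algebras $\mathfrak{sp}_{2m}$, the minuscule symplectic representations are: $\bigwedge^m\C^{2m}$ with $m\geq3$ odd; certain spin and half-spin representations of dimension at least $32$; the representation of $E_7$ of dimension $56$. All of these have dimension at least $20$. So (i) holds.
\end{proof}

\begin{block}\label{b2.2}
Let $N\subset\Sp(V)$ be a connected semisimple $\Q$-subgroup, and let $V'$ be an isotypic component of the rational representation $V$ of $N$. The $\Q$-algebra $\End_N(V')$ is simple. We let
\[
D(N,V')=
\begin{cases}
\text{the center of }\End_N(V') & \text{if this center is not }\Q,\\
\End_N(V') & \text{otherwise.}
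\end{cases}
\]
Thus $D(N,V')=\Q$ if and only if $V'_{\C}$ is irreducible. We denote by $N|_{V'}$ the image of $N$ in $GL(V')$. Neither $D(N,V')$ nor $N|_{V'}$ involves a complex structure.
\end{block}

\begin{pro}\label{p2.3}
Let $\dim V\leq14$, let $I\in\HH(V)$, and let $N$ be adapted to $I$. Let $V_1\subset V$ be an $I$-stable subspace of dimension $8$ which defines a simple Abelian fourfold $A$. Suppose $N$ does not fix $V_1$ pointwise. Then $V_1$ lies in an isotypic component $V'$ of $N$, this component is $I$-stable, and one of the following holds.
\begin{enumerate}
\item[(a)] $D(N,V')\neq\Q$, and $D(N,V')$ embeds in $\End^0(A)$.
\item[(b)] $V'=V_1$, and $N|_{V'}$ is as in Lemma~\ref{l2.1}(ii).
\item[(c)] $N=\Sp(V')\times N''$, where $N''\subset\Sp(V'')$ and $V''=V'^{\perp}$.
\end{enumerate}
\end{pro}

\begin{proof}
Since $A$ is simple and $\dim V/V_1<8$, there is no nonzero morphism of Hodge structures $V_1\to V/V_1$. Hence
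\begin{equation}\label{e2.1}
\text{every endomorphism of $V$ which commutes with $I$ preserves $V_1$.}
\end{equation}

The circle $\{e^{tI}\}$ normalizes $N(\R)$, so it acts by conjugation on the semisimple algebra $\End_N(V)_{\R}$. The center of this algebra has finitely many automorphisms, so the circle acts trivially on it. Thus the center of $\End_N(V)$ commutes with $I$. This applies to the projections onto the isotypic components, which are therefore $I$-stable. By \eqref{e2.1} the projections restrict to idempotents of the division algebra $\End^0(A)$, with sum $1$. So $V_1$ lies in one component $V'$. The group $N'=N|_{V'}$ is nontrivial by hypothesis, and it is adapted to $I|_{V'}$.

We claim that $D(N,V')$ commutes with $I|_{V'}$. This was just shown if the center of $\End_N(V')$ is not $\Q$. Suppose the center is $\Q$. Then $V'_{\C}=U\otimes K$, where $U$ is an irreducible representation of $N'$ and $\End_N(V')_{\C}=\End(K)$. As derivations of $\Lie(N')_{\C}$ are inner, we have
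\[
I|_{V'}=a\otimes1+1\otimes b,\qquad a\in\Lie(N')_{\C},\quad b\in\End(K).
\]
Both $a$ and $b$ are semisimple, because $I$ is. Moreover $a\neq0$, since $N'$ does not commute with $I|_{V'}$. Having trace zero, $a$ has at least two eigenvalues. Therefore $b$ is a scalar, which proves the claim.

By \eqref{e2.1} the simple algebra $D(N,V')$ acts on $V_1$, so it embeds in $\End^0(A)$. If it is different from $\Q$, we obtain (a). Otherwise Lemma~\ref{l2.1} applies to $N'\subset\Sp(V')$. In case (ii) of the lemma $\dim V'=8$, and we obtain (b).

It remains to consider the case $N'=\Sp(V')$. Let $N''$ be the identity component of the kernel of $N\to N'$. Then $N$ is the almost direct product of $N''$ and a factor which maps isogenously onto $\Sp(V')$. This factor acts trivially on $V''$, because $\dim V''\leq6$, whereas a nontrivial representation of $\mathfrak{sp}(V')$ has dimension at least $\dim V'\geq8$. This gives (c).
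\end{proof}

\section{Families of isogeny factors}\label{s3}

\begin{block}\label{b3.1}
Let $\dim V=2h$ with $4\leq h\leq7$. Let $\pi:\HH(V)\to\cA=\Gamma\backslash\HH(V)$ be as in \S\ref{b1.1}, and fix a closed irreducible subvariety $T\subset\cA$.

Let $V_1\subset V$ be a nondegenerate subspace of dimension $8$ and let $V_2=V_1^{\perp}$. Choose congruence subgroups $\Gamma_i\subset\Sp(V_i)(\Q)$ with $\Gamma_1\times\Gamma_2\subset\Gamma$, and put $\cA_i=\Gamma_i\backslash\HH(V_i)$. So $\dim\cA_1=10$. The inclusion $\HH(V_1)\times\HH(V_2)\subset\HH(V)$ induces a finite morphism $\varphi:\cA_1\times\cA_2\to\cA$. We consider the reduced preimage of $T$ together with the first projection:
\[
T(V_1)=\varphi^{-1}(T),\qquad p:T(V_1)\longrightarrow\cA_1 .
\]
The map $p$ associates with a member of $T$ its four-dimensional factor given by $V_1$. The subspace $V_1$ is arbitrary, so no condition is imposed on the type of the induced polarization.

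We attach two finite sets to $T$. Consider the finitely many pairs $(N_i,V')$, where $N_i$ is one of the groups of Theorem~\ref{t1.5} and $V'$ is an isotypic component of $N_i$. Let $\mathfrak{D}(T)$ consist of those algebras $D(N_i,V')$ which are division algebras different from $\Q$. Let $\mathfrak{B}(T)$ consist of the Mumford algebras, up to isomorphism, whose elements of reduced trace zero form a Lie algebra isomorphic to one of the $\Lie(N_i|_{V'})$. This set is finite by \S\ref{b1.3}.
\end{block}

\begin{dfn}\label{d3.1}
Let $X$ be a simple special domain of Abelian fourfolds. We call $X$ \emph{exceptional} for $T$ if a member of $\mathfrak{D}(T)$ embeds in $D(X)$, or if $X$ is a Mumford domain with $B(X)\in\mathfrak{B}(T)$.
\end{dfn}

\begin{theorem}\label{t3.2}
Let $V_1$ be as in \S\ref{b3.1}. Let $X\subset\HH(V_1)$ be a simple special domain of positive dimension which is not exceptional for $T$, and let $S\subset\cA_1$ be its image. Let $W_0$ be an irreducible component of $p^{-1}(S)$ which dominates $S$. Then $W_0$ is contained in an irreducible component of $T(V_1)$ which dominates $\cA_1$.
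\end{theorem}

\begin{proof}
Let $G$ be the group of $X$. Put $W=\varphi(W_0)$. This is a closed irreducible subvariety of $T$ of the same dimension as $W_0$. By \S\ref{b1.4} there is a weakly optimal $W'\subset T$ with
\begin{equation}\label{e3.1}
W\subset W',\qquad\delta(W')\leq\delta(W).
\end{equation}

\medskip\noindent
{\sc Step 1.} We lift these varieties to $\HH(V)$. Choose a very general point $w\in W_0$. It is a smooth point of $W_0$ and lies on no other component of $p^{-1}(S)$. Its image is a smooth point of $S$, and $W_0\to S$ is submersive at $w$. Lift $w$ to a point
\[
I=(x,y)\in X\times\HH(V_2).
\]
Then $A_x$ is simple and $\End^0(A_x)=D(X)$. Let $\widetilde W$ be the germ at $I$ of the analytic set
\begin{equation}\label{e3.2}
\pi^{-1}(T)\cap\big(X\times\HH(V_2)\big).
\end{equation}
It is isomorphic to the germ of $W_0$ at $w$. So it is smooth of dimension $\dim W$, and the projection $\widetilde W\to X$ is a submersion.

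Let $\widetilde W'$ be an irreducible component of the germ of $\pi^{-1}(W')$ at $I$ which contains $\widetilde W$. By Theorem~\ref{t1.5} the set $\pi^{-1}\langle W'\rangle$ is the union of the $\Gamma$-translates of an orbit of some $N_i(\R)^+$. These translates are countably many closed submanifolds, so one of them contains $\widetilde W'$. We obtain a group $N$, conjugate under $\Gamma$ to $N_i$ and adapted to $I$, such that
\[
\widetilde W\subset\widetilde W'\subset Y:=N(\R)^+\cdot I .
\]
Since $\dim Y=\dim\langle W'\rangle$, the germ $\widetilde W'$ has codimension $\delta(W')$ in the manifold $Y$.

\medskip\noindent
{\sc Step 2.} We determine the shape of $N$. If $N$ fixed $V_1$ pointwise, all points of $Y$ would induce the same complex structure on $V_1$. This is impossible, since $\widetilde W\to X$ is a submersion and $\dim X>0$. So Proposition~\ref{p2.3} applies.

In case (a) a member of $\mathfrak{D}(T)$ embeds in $D(X)$, contrary to the hypothesis.

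Suppose we are in case (b), and let $N'=N|_{V_1}$. The one-dimensional closed submanifold $N'(\R)^+\cdot x$ of $\HH(V_1)$ contains an open subset of $X$, hence it equals $X$. By Lemma~\ref{l2.1} all its points belong to $\Lie(N')_{\R}$, so $G\subset N'$. On the other hand $\Lie(G)_{\R}$ contains all points of $X$, and these span a nonzero ideal of $\Lie(N')_{\R}$. Since $G$ is defined over $\Q$ and $N'$ is $\Q$-simple, we get $G=N'$. So $X$ is a Mumford domain with $B(X)\in\mathfrak{B}(T)$, again contrary to the hypothesis.

Hence we are in case (c). We have $N=\Sp(V')\times N''$ with $V_1\subset V'$, and $Y=\HH(V')\times Y''$, where $Y''$ is an orbit of $N''(\R)^+$. Put
\[
Z=\HH(V'\cap V_2)\times Y''\subset\HH(V_2).
\]
Then
\begin{equation}\label{e3.3}
Y\cap\big(\HH(V_1)\times\HH(V_2)\big)=\HH(V_1)\times Z .
\end{equation}

\medskip\noindent
{\sc Step 3.} We count dimensions. By \eqref{e3.3} we have $\widetilde W\subset X\times Z$. The product $X\times Z$ is the weakly special domain through $I$ defined by the group
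\[
G^{der}\times\Sp(V'\cap V_2)\times N'' .
\]
Its image in $\cA$ is closed and contains an open piece of $W$, so it contains $\langle W\rangle$. Together with \eqref{e3.1} this gives
\begin{equation}\label{e3.4}
\delta(W')\leq\delta(W)\leq\dim X+\dim Z-\dim W .
\end{equation}

Let $R$ be an irreducible component of the germ $\widetilde W'\cap(\HH(V_1)\times Z)$ which contains $\widetilde W$. This is an intersection inside the manifold $Y$, in which $\widetilde W'$ has codimension $\delta(W')$. Using \eqref{e3.4} we obtain
\begin{equation}\label{e3.5}
\dim R\;\geq\;10+\dim Z-\delta(W')\;\geq\;10+\dim W-\dim X .
\end{equation}

Consider the projection $R\to\HH(V_1)$. Since $R\subset\pi^{-1}(T)$ and $x\in X$, its fiber through $I$ lies in the set \eqref{e3.2}, and so in the fiber of $\widetilde W\to X$ over $x$. Thus it has dimension at most $\dim W-\dim X$. By \eqref{e3.5} and the semicontinuity of fiber dimension, $R\to\HH(V_1)$ has rank $10$ at a general point.

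The image of the irreducible germ $R$ in $\cA_1\times\cA_2$ lies in an irreducible component of $T(V_1)$. By what we just proved, this component dominates $\cA_1$. It contains a neighborhood of $w$ in $W_0$, and therefore all of $W_0$.
\end{proof}

\section{Curves on Abelian fourfolds}\label{s4}

\begin{block}\label{b4.1}
We need two results about general Abelian fourfolds.
\begin{enumerate}
\item[(i)] (Pirola \cite{Pi}.) If $A$ is a very general polarized Abelian variety of dimension $n\geq4$ and $C\to A$ is a nonconstant morphism from a smooth, projective, irreducible curve, then $g(C)>\frac12n(n-1)$. For $n=4$ this means $g(C)\geq7$.
\item[(ii)] (Bardelli, Ciliberto, Verra \cite{BCV}.) A general Abelian fourfold with a polarization of type $(1,2,2,2)$ is the Prym variety of a double covering $C\to C'$ branched in four points, with $g(C')=3$ and $g(C)=7$.
\end{enumerate}
The next lemma is the usual specialization argument.
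\end{block}

\begin{lem}\label{l4.2}
Every simple Abelian fourfold $A$ has $\gamma(A)\leq7$.
\end{lem}

\begin{proof}
After an isogeny we may assume that $A$ has a polarization of type $(1,2,2,2)$. Choose a curve in the moduli space joining $A$ to a general point. By \S\ref{b4.1}(ii), after a finite base change we obtain an Abelian scheme over a smooth pointed curve $(\Delta,0)$, with special fiber $A$, whose generic fiber receives a nonconstant map from a curve of genus $7$. We may assume that this curve has a regular semistable model over $\Delta$. The map extends to the model, since Abelian varieties contain no rational curves. The pull-back of a relatively ample line bundle has the same positive degree on all fibers. So some component of the special fiber maps nonconstantly to $A$. Its normalization has genus at most $7$, and its Jacobian surjects onto $A$ because $A$ is simple.
\end{proof}

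\begin{block}\label{b4.3}
Let $\cA$ be the moduli space of principally polarized Abelian varieties of dimension $h$ with a symplectic level $3$ structure. Let $T_h\subset\cA$ be the closure of the locus of Jacobians. It is irreducible. Its points are the products of Jacobians of total dimension $h$, and the Jacobians of smooth irreducible curves form an open subset.

The next theorem contains Theorems~1 and~2 of the introduction, with $\mathfrak{B}=\mathfrak{B}(T_6)$ and $\mathfrak{D}=\mathfrak{D}(T_6)$. Indeed a Mumford domain has $D(X)=\Q$, so it is exceptional only if $B(X)\in\mathfrak{B}(T_6)$.
\end{block}

\begin{theorem}\label{t4.4}
Let $X$ be a simple special domain of Abelian fourfolds, of positive dimension, which is not exceptional for $T_6$. Then $\gamma(A_x)=7$ for very general $x\in X$.
\end{theorem}

\begin{proof}
Let $X\subset\HH(V_0)$, where $\dim V_0=8$, and let $G$ be the group of $X$. Let $(V,E)$ be the symplectic space of dimension $12$, and let $T=T_6$. Consider the injective linear maps $j:V_0\to V$ for which $j^*E$ is $G$-invariant and polarizes the points of $X$. There are countably many of them. Each one identifies $X$ with a special domain in $\HH(V_1)$, where $V_1=j(V_0)$. Let $S_j\subset\cA_1$ be its image.

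We claim that no component of $p^{-1}(S_j)$ dominates $S_j$. Otherwise $T(V_1)$ dominates $\cA_1$ by Theorem~\ref{t3.2}. Then a very general Abelian fourfold is an isogeny factor of a product of Jacobians of total dimension $6$. Being simple, it is a quotient of one of these Jacobians. This contradicts \S\ref{b4.1}(i).

Consequently a very general $x\in X$ has $\Hg(x)=G$ and, for every $j$, its image in $S_j$ lies outside $p(T(V_1))$. Suppose that $\gamma(A_x)\leq6$ for such a point. Multiplying the corresponding Jacobian by elliptic curves, we find $I\in\pi^{-1}(T)$ such that $A_x$ is an isogeny factor of $A_I$. So there is an injective morphism of Hodge structures $j:(V_0,x)\to(V,I)$. The form $j^*E$ is a polarization of $x$. It is therefore invariant under $\Hg(x)=G$, and it polarizes every point of $X=G(\R)^+\cdot x$. Thus $j$ is one of the maps considered above. The complex structure $I$ preserves $V_1=j(V_0)$, so it defines a point of $T(V_1)$ over the image of $x$. This is a contradiction.

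Hence $\gamma(A_x)\geq7$, and equality holds by Lemma~\ref{l4.2}.
\end{proof}

\begin{cor}\label{c4.5}
Let $B$ be a Mumford algebra outside $\mathfrak{B}$. Then $\gamma(A)=7$ for every Abelian fourfold $A$ on a Mumford curve of $B$ which is not defined over $\overline{\Q}$.
\end{cor}

\begin{proof}
The Mumford curve is defined over $\overline{\Q}$. Its points with $\gamma\neq7$ form a countable set, which is stable under $\operatorname{Aut}(\C/\overline{\Q})$. A point which is not algebraic has an uncountable orbit.
\end{proof}

\begin{cor}\label{c4.6}
For all but finitely many imaginary quadratic fields $K$, a very general Abelian fourfold of Weil type for $K$, of any discriminant, has $\gamma=7$.
\end{cor}

\begin{proof}
These fourfolds are parametrized by special domains $X$ of dimension $4$ with $D(X)=K$. Such a domain is exceptional only if $K$ itself belongs to $\mathfrak{D}$.
\end{proof}

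Applying Theorem~\ref{t3.2} with $h=7$, we see that the curves of minimal genus come from the general fourfold.

\begin{pro}\label{p4.7}
Let $X$ be a simple special domain of Abelian fourfolds, of positive dimension, which is not exceptional for $T_7$. Let $x\in X$ be very general, let $C$ be a curve of genus $7$, and let $A\subset JC$ be an Abelian subvariety isogenous to $A_x$. Then $(C,A)$ belongs to an irreducible family of pairs $(C_t,A_t)$, with $A_t\subset JC_t$, in which the fourfolds $A_t$ have ten moduli.
\end{pro}

\begin{proof}
We argue as in the proof of Theorem~\ref{t4.4}, now with $T=T_7$. The pair $(JC,A)$ defines a point of $p^{-1}(S_j)$ over the image of $x$, for one of countably many $j$. Since $x$ is very general, every component of $p^{-1}(S_j)$ through this point dominates $S_j$. By Theorem~\ref{t3.2} the point lies on a component of $T(V_1)$ which dominates $\cA_1$. We restrict this component to the open set where the members are Jacobians of smooth curves. After a finite base change we obtain the required family.
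\end{proof}

\begin{rem}\label{r4.8}
Exceptions of both kinds occur in Theorem~\ref{t4.4}. For Mumford curves this follows from \cite{BHPS}. For the other kind, the Jacobians of the curves $y^3=f(x)$ with $\deg f=6$ fill an open subset of a three-dimensional special subvariety with $D(X)=\Q(\sqrt{-3})$ (see \cite{Mo2}). Here $\gamma=4$, so $\Q(\sqrt{-3})$ belongs to $\mathfrak{D}$. We do not know whether there is a Mumford curve whose very general member has $\gamma=5$ or $\gamma=6$.
\end{rem}

\end{document}
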